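\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Failure of the local chain rule: a short proof]{A short proof of the failure of the local chain rule for the fractional variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional gradient, fractional divergence, fractional variation, chain rule}

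\subjclass[2020]{Primary 46E35. Secondary 26A33}


\begin{abstract}
We give a short and self-contained proof of the theorem of Comi and Stefani that the fractional variation has no local chain rule. By dilating a single test field, we show that an integrable function whose fractional variation has bounded support must have zero mean. The theorem follows at once, for every exponent $p\in[1,+\infty]$. With a few more lines we remove its sign assumption: the local chain rule holds only for linear maps. We also exhibit, in every dimension, a function $f\in BV^\alpha(\R^n)$ with $|f|\notin BV^\alpha(\R^n)$, extending their example for $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fractional variation}

Fix $n\ge1$ and $\alpha\in(0,1)$. For $f\in\Lip_c(\R^n)$ and $\phi\in C^\infty_c(\R^n;\R^n)$, the \emph{fractional gradient} and the \emph{fractional divergence} are
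\begin{align}
\nabla^\alpha f(x)
&=\mu_{n,\alpha}\int_{\R^n}\frac{h\,(f(x+h)-f(x))}{|h|^{n+\alpha+1}}\,dh,\notag\\
\div^\alpha\phi(x)
&=\mu_{n,\alpha}\int_{\R^n}\frac{h\cdot(\phi(x+h)-\phi(x))}{|h|^{n+\alpha+1}}\,dh,
\label{eq:div}
\end{align}
where the value of the constant $\mu_{n,\alpha}>0$ will not matter. See~\cite{SS15,SS18,Sil20} for background on these operators.

Following~\cite{CS19,CSS22}, for $p\in[1,+\infty]$ we write $f\in BV^{\alpha,p}(\R^n)$ if $f\in L^p(\R^n)$ and
\begin{equation}\label{eq:var}
|D^\alpha f|(\R^n)=\sup\left\{\int_{\R^n}f\,\div^\alpha\phi\,dx:\ \phi\in C^\infty_c(\R^n;\R^n),\ |\phi|\le1\right\}
\end{equation}
is finite. By the Riesz Representation Theorem, finiteness means that there is a finite $\R^n$-valued Radon measure $D^\alpha f$ with
\begin{equation}\label{eq:ibp}
\int_{\R^n}f\,\div^\alpha\phi\,dx=-\int_{\R^n}\phi\cdot dD^\alpha f
\quad\text{for all}\ \phi\in C^\infty_c(\R^n;\R^n).
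\end{equation}
Neither \eqref{eq:var} nor \eqref{eq:ibp} involves~$p$. We abbreviate $BV^\alpha(\R^n)=BV^{\alpha,1}(\R^n)$.

\subsection{Local chain rule}

If $f\in BV(\R^n)$ and $\Phi\in\Lip(\R)$ vanishes at the origin, then $|D\Phi(f)|\le\Lip(\Phi)\,|Df|$ as measures. Comi and Stefani discovered that, for $D^\alpha$, even the resulting inclusion of supports fails. The following is their main result~\cite[Theorem~1.3]{CS23}, which they proved for $p\in\big[1,\frac n{n-\alpha}\big)$.

\begin{theorem}[Failure of the local chain rule]\label{res:main}
Let $p\in[1,+\infty]$ and let $\Phi\in\Lip(\R)$ satisfy $\Phi(0)=0$. Suppose that, for every $f\in BV^{\alpha,p}(\R^n)$,
\begin{equation}\label{eq:local}
\Phi(f)\in BV^{\alpha,p}(\R^n)
\quad\text{and}\quad
\supp|D^\alpha\Phi(f)|\subset\supp|D^\alpha f|.
\end{equation}
If $\Phi\ge0$, then $\Phi\equiv0$.
\end{theorem}

The proof in~\cite{CS23}, the only one we know of, goes through a rigidity theorem for non-negative $BV^{\alpha,p}$ functions. This is derived from a weighted Hardy inequality, which is obtained by averaging a Gauss--Green formula on half-spaces. That formula relies on the Leibniz rule with Besov multipliers of~\cite{CS22}, on the absolute continuity of $D^\alpha f$ with respect to Hausdorff measures~\cite{CSS22}, and on fine properties of $W^{\alpha,1}$ functions~\cite{PS20}.

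Our purpose is to prove Theorem~\ref{res:main} directly from the definitions. The results just listed have their own interest, and we neither use nor reprove them. The point is that $\Phi(f)$ is integrable as soon as $f$ is, and for integrable functions there is an elementary obstruction.

\begin{proposition}[Zero mean]\label{res:mean}
If $g\in BV^\alpha(\R^n)$ and $\supp|D^\alpha g|$ is bounded, then $\int_{\R^n}g\,dx=0$.
\end{proposition}

This resembles the classical fact that functions in the real Hardy space have zero mean. To prove it, we test~\eqref{eq:ibp} with the dilations of one field supported away from the origin. Rescaled test functions are a standard device, and rescaled cut-offs appear in~\cite{CS23}. Here the test fields miss $\supp|D^\alpha g|$ altogether, so there are no error terms to estimate.

We also need functions whose fractional variation has bounded support. As in~\cite{CS23}, these come from the operator
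\begin{equation}\label{eq:L}
Lu(x)=\int_{\R^n}\frac{u(x)-u(x+h)}{|h|^{n+1-\alpha}}\,dh,
\end{equation}
a positive multiple of $(-\Delta)^{\frac{1-\alpha}2}$. The next statement is known, see~\cite[Lemma~3.28(ii)]{CS19}, and we include a proof to keep the argument self-contained.

\begin{proposition}[From $BV$ to $BV^\alpha$]\label{res:L}
There is $c=c(n,\alpha)\in\R$ such that $Lu\in BV^\alpha(\R^n)$ and $D^\alpha(Lu)=c\,Du$ for all $u\in BV(\R^n)$. If $u\in C^\infty_c(\R^n)$, then $Lu$ is also bounded and continuous.
\end{proposition}

In~\cite{CS23}, $u$ is the characteristic function of a cube, and one has to study the range of the unbounded function $Lu$. We take $u$ smooth instead and multiply it by constants.

Since Proposition~\ref{res:mean} has no sign assumption, it also leads to a complete description of the maps satisfying~\eqref{eq:local}.

\begin{theorem}[Only linear maps obey the local chain rule]\label{res:linear}
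Let $p\in[1,+\infty]$ and let $\Phi\in\Lip(\R)$ satisfy $\Phi(0)=0$. Then \eqref{eq:local} holds for every $f\in BV^{\alpha,p}(\R^n)$ if and only if $\Phi$ is linear.
\end{theorem}

The proof superposes two functions living at different scales, a familiar idea in the theory of composition operators (see~\cite{BS11} for a survey).

\subsection{Global chain rule}

Shieh and Spector~\cite[Open Problem~1.4]{SS18} asked whether
\begin{equation}\label{eq:SS}
\int_{\R^n}\big|\nabla^\alpha|v|\big|\,dx\le C\int_{\R^n}|\nabla^\alpha v|\,dx
\end{equation}
holds with $C$ independent of $v$. For $n=1$, Comi and Stefani gave a negative answer in~\cite[Theorem~1.1]{CS23}: a non-zero multiple of
\begin{equation}\label{eq:falpha}
|x|^{\alpha-1}\sgn x-|x-1|^{\alpha-1}\sgn(x-1)
\end{equation}
belongs to $BV^\alpha(\R)$, while its modulus does not. They left the case $n\ge2$ open, and we are not aware of a later solution. Test fields supported in a half-space settle all dimensions at once.

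\begin{theorem}[Failure of the global chain rule]\label{res:global}
Let $Q=(0,1)^n$ and $f=L\chi_Q$. Then $f\in BV^{\alpha,p}(\R^n)$ for all $p\in\big[1,\frac1{1-\alpha}\big)$, but $|D^\alpha|f||(\R^n)=+\infty$. Moreover, no constant $C$ makes \eqref{eq:SS} true for all $v\in C^\infty_c(\R^n)$.
\end{theorem}

For $n=1$, integrating in~\eqref{eq:L} shows that $(1-\alpha)f$ is the function~\eqref{eq:falpha}, so Theorem~\ref{res:global} contains~\cite[Theorem~1.1]{CS23}. The divergent integral in our proof could also be reached through the half-space Hardy inequality~\cite[Corollary~1.9]{CS23}. We use instead the sign of the kernel in~\eqref{eq:div}, in the spirit of an observation of Kreisbeck and Sch\"onberger~\cite[Section~2.2]{KS22}.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{res:main}, including Propositions~\ref{res:mean} and~\ref{res:L}. Section~\ref{sec:further}, which is not needed for it, proves Theorems~\ref{res:linear} and~\ref{res:global}.

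\section{Proof of Theorem~\ref{res:main}}\label{sec:main}

Set $\omega(h)=\min\{1,|h|\}$, so that $\omega(h)\,|h|^{-n-\beta}$ is integrable on $\R^n$ for every $\beta\in(0,1)$. The difference $v(\cdot+h)-v$ has $L^1$ norm at most $C_v\,\omega(h)$ if $v\in BV(\R^n)$, and also $L^\infty$ norm at most $C_v\,\omega(h)$ if $v\in C^\infty_c(\R^n)$. By Tonelli's Theorem and dominated convergence, it follows that
\begin{itemize}
\item $Lu\in L^1(\R^n)$ for $u\in BV(\R^n)$;
\item $Lu$ and $\div^\alpha\phi$ are integrable, bounded and continuous for $u\in C^\infty_c(\R^n)$ and $\phi\in C^\infty_c(\R^n;\R^n)$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{res:mean}]
Take a non-zero $\psi\in C^\infty_c(\{x_1>1\})$ with $\psi\ge0$, and let $\phi=\psi\,\e_1$. The function $G=\div^\alpha\phi$ is bounded and continuous, and
\[
G(0)=\mu_{n,\alpha}\int_{\R^n}\frac{h_1\,\psi(h)}{|h|^{n+\alpha+1}}\,dh>0.
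\]
For large $R$, the field $\phi_R(x)=\phi(x/R)$ vanishes on $\supp|D^\alpha g|$. Since $\div^\alpha\phi_R(x)=R^{-\alpha}G(x/R)$ by a change of variables, \eqref{eq:ibp} gives
\[
\int_{\R^n}g(x)\,G(x/R)\,dx=0.
\]
Letting $R\to+\infty$, we get $G(0)\int_{\R^n}g\,dx=0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res:L}]
Only the identity $D^\alpha(Lu)=c\,Du$ remains to be shown. Let $\phi\in C^\infty_c(\R^n;\R^n)$ and write $\widehat v(\xi)=\int_{\R^n} e^{-ix\cdot\xi}\,v(x)\,dx$. We apply Fubini's Theorem to \eqref{eq:L} and \eqref{eq:div} and discard the terms that are odd in $h$. For $\xi\ne0$, this yields
\begin{align*}
\widehat{Lu}(\xi)
&=\widehat u(\xi)\int_{\R^n}\frac{1-\cos(h\cdot\xi)}{|h|^{n+1-\alpha}}\,dh
=a\,|\xi|^{1-\alpha}\,\widehat u(\xi),\\
\widehat{\div^\alpha\phi}(\xi)
&=i\mu_{n,\alpha}\,\widehat\phi(\xi)\cdot\int_{\R^n}\frac{h\sin(h\cdot\xi)}{|h|^{n+\alpha+1}}\,dh
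=b\,|\xi|^{\alpha-1}\,\widehat{\div\,\phi}(\xi),
\end{align*}
with real constants $a$ and $b$. Indeed, a rotation and a dilation reduce both integrals to the case $\xi=\e_1$, where the second one is parallel to $\e_1$ by symmetry. Parseval's formula applies because $u$, $Lu$, $\div^\alpha\phi$, $\div\,\phi$ and the Fourier transforms of the last two are all integrable. The powers of $|\xi|$ cancel, and so
\[
\int_{\R^n}Lu\,\div^\alpha\phi\,dx
=ab\int_{\R^n}u\,\div\,\phi\,dx
=-ab\int_{\R^n}\phi\cdot dDu.
\]
This is \eqref{eq:ibp} with $D^\alpha(Lu)=ab\,Du$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:main}]
Let $u\in C^\infty_c(\R^n)$. By Proposition~\ref{res:L}, $Lu\in BV^{\alpha,p}(\R^n)$ and $\supp|D^\alpha(Lu)|$ is bounded. We have $\Phi(Lu)\in L^1(\R^n)$, since $|\Phi(Lu)|\le\Lip(\Phi)\,|Lu|$. Hence \eqref{eq:local} and Proposition~\ref{res:mean} give
\begin{equation}\label{eq:key}
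\int_{\R^n}\Phi(Lu)\,dx=0
\quad\text{for all}\ u\in C^\infty_c(\R^n).
\end{equation}
As $\Phi(Lu)$ is continuous and non-negative, it vanishes everywhere. Now choose $u$ with $u(0)=\max u>0$, so that $Lu(0)>0$ by~\eqref{eq:L}. Replacing $u$ with $tu$, we get $\Phi(t\,Lu(0))=0$ for all $t\in\R$, that is, $\Phi\equiv0$.
\end{proof}

\section{Linear maps and failure of the global chain rule}\label{sec:further}

\subsection{Removing the sign assumption}

The condition $\Phi\ge0$ played no role in the derivation of~\eqref{eq:key}. We show that \eqref{eq:key} alone forces $\Phi$ to be linear.

\begin{proof}[Proof of Theorem~\ref{res:linear}]
Linear maps clearly satisfy~\eqref{eq:local}. Conversely, assume \eqref{eq:local} for all functions in $BV^{\alpha,p}(\R^n)$, so that \eqref{eq:key} holds. Fix $f=Lu$ with $u\in C^\infty_c(\R^n)$ and $f(0)=1$. Since $f(\eps\,\cdot)=\eps^{\alpha-1}L(u(\eps\,\cdot))$ for $\eps>0$, both $sf(\eps\,\cdot)+tf$ and $sf(\eps\,\cdot)$ lie in $L(C^\infty_c(\R^n))$ for all $s,t\in\R$. By~\eqref{eq:key},
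\[
\int_{\R^n}\Big(\Phi\big(sf(\eps x)+tf(x)\big)-\Phi\big(sf(\eps x)\big)\Big)\,dx=0.
\]
The integrand is dominated by $\Lip(\Phi)\,|tf|$, so letting $\eps\to0^+$ gives
\begin{equation}\label{eq:frozen}
\int_{\R^n}\big(\Phi(s+tf(x))-\Phi(s)\big)\,dx=0
\quad\text{for all}\ s,t\in\R.
\end{equation}
Convolving in $s$, we see that \eqref{eq:frozen} also holds for every standard mollification $\Psi$ of~$\Phi$. As $\Psi'$ and $\Psi''$ are bounded and $f,f^2\in L^1(\R^n)$, we may differentiate twice in $t$ at $t=0$ and obtain
\[
\Psi''(s)\int_{\R^n}f^2\,dx=0
\quad\text{for all}\ s\in\R.
\]
Thus every such $\Psi$ is affine. Hence $\Phi$ is affine, and it is linear because $\Phi(0)=0$.
\end{proof}

\subsection{A counterexample in every dimension}

For the last assertion of Theorem~\ref{res:global} only, we use two standard facts from~\cite{CS19}. First, $|D^\alpha v|(\R^n)=\|\nabla^\alpha v\|_{L^1}$ for $v\in\Lip_c(\R^n)$. Second, by~\cite[Theorem~3.8]{CS19}, every $f\in BV^\alpha(\R^n)$ is the $L^1$ limit of functions $v_k\in C^\infty_c(\R^n)$ with $|D^\alpha v_k|(\R^n)\to|D^\alpha f|(\R^n)$.

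\begin{proof}[Proof of Theorem~\ref{res:global}]
By Proposition~\ref{res:L}, $f\in BV^\alpha(\R^n)$. Since $\|\chi_Q(\cdot+h)-\chi_Q\|_{L^p}\le C\omega(h)^{1/p}$, Minkowski's inequality gives $f\in L^p(\R^n)$ whenever $\frac1p>1-\alpha$.

Let $H=\{y\in\R^n:y_1<0\}$. From~\eqref{eq:L} we see that $f\le0$ a.e.\ outside $Q$, while
\[
f(x)=\int_{\R^n\setminus Q}\frac{dy}{|y-x|^{n+1-\alpha}}
\ge\int_H\frac{dy}{|y-x|^{n+1-\alpha}}
=c_1\,x_1^{\alpha-1}
\quad\text{for}\ x\in Q,
\]
with $c_1>0$, by translation and scaling. In particular, the positive part of $f$ is $f^+=f\chi_Q$. Choose $\psi_k\in C^\infty_c(H)$ with $0\le\psi_k\uparrow1$ on $H$, and set $\phi_k=-\psi_k\,\e_1$. For $x\in Q$ we have $\phi_k(x)=0$, so that, by monotone convergence and scaling,
\[
0\le\div^\alpha\phi_k(x)
=\mu_{n,\alpha}\int_H\frac{(x_1-y_1)\,\psi_k(y)}{|y-x|^{n+\alpha+1}}\,dy
\ \uparrow\ c_2\,x_1^{-\alpha}
\]
with $c_2>0$. By~\eqref{eq:var} and monotone convergence again,
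\[
|D^\alpha f^+|(\R^n)
\ge\lim_{k\to+\infty}\int_Qf\,\div^\alpha\phi_k\,dx
\ge c_1c_2\int_Q\frac{dx}{x_1}=+\infty.
\]
Since $2f^+=|f|+f$ and $f\in BV^\alpha(\R^n)$, we conclude that $|D^\alpha|f||(\R^n)=+\infty$.

Finally, take $v_k\in C^\infty_c(\R^n)$ converging to $f$ in $L^1(\R^n)$ with $\|\nabla^\alpha v_k\|_{L^1}$ bounded. Then $|v_k|\to|f|$ in $L^1(\R^n)$. The quantity~\eqref{eq:var} is a supremum of continuous linear functionals on $L^1(\R^n)$, so it is lower semicontinuous. Therefore $\|\nabla^\alpha|v_k|\|_{L^1}\to+\infty$, which rules out~\eqref{eq:SS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS11}
G.~Bourdaud and W.~Sickel,
\emph{Composition operators on function spaces with fractional order of smoothness},
RIMS K\^oky\^uroku Bessatsu \textbf{B26} (2011), 93--132.

\bibitem{CSS22}
G.~E.~Comi, D.~Spector and G.~Stefani,
\emph{The fractional variation and the precise representative of $BV^{\alpha,p}$ functions},
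Fract. Calc. Appl. Anal. \textbf{25} (2022), 520--558.

\bibitem{CS19}
G.~E.~Comi and G.~Stefani,
\emph{A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up},
J. Funct. Anal. \textbf{277} (2019), 3373--3435.

\bibitem{CS22}
G.~E.~Comi and G.~Stefani,
\emph{Leibniz rules and Gauss--Green formulas in distributional fractional spaces},
J. Math. Anal. Appl. \textbf{514} (2022), 126312.

\bibitem{CS23}
G.~E.~Comi and G.~Stefani,
\emph{Failure of the local chain rule for the fractional variation},
Port. Math. \textbf{80} (2023), 1--25. Statement numbers refer to arXiv:2206.03197.

\bibitem{KS22}
C.~Kreisbeck and H.~Sch\"onberger,
\emph{Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation},
Nonlinear Anal. \textbf{215} (2022), 112625.

\bibitem{PS20}
A.~C.~Ponce and D.~Spector,
\emph{A boxing inequality for the fractional perimeter},
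Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 107--141.

\bibitem{SS15}
T.-T.~Shieh and D.~E.~Spector,
\emph{On a new class of fractional partial differential equations},
Adv. Calc. Var. \textbf{8} (2015), 321--336.

\bibitem{SS18}
T.-T.~Shieh and D.~E.~Spector,
\emph{On a new class of fractional partial differential equations II},
Adv. Calc. Var. \textbf{11} (2018), 289--307.

\bibitem{Sil20}
M.~\v{S}ilhav\'y,
\emph{Fractional vector analysis based on invariance requirements (critique of coordinate approaches)},
Contin. Mech. Thermodyn. \textbf{32} (2020), 207--228.

\end{thebibliography}

\end{document}
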